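\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{One-Way Synchronization from Block Moves and Bursts with Order-Optimal Communication in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One node holds an $n$-bit file $X$ and another holds an edited copy $Y$. The copy results from $t$ \emph{block edits}. Each of these inserts a string, deletes a substring, or moves a substring of any length, and at most $s$ bits are inserted or deleted in total. The second node needs $\Omega(\min\{n,t\log n+s\})$ bits to recover $X$. Known polynomial-time algorithms exceed this bound by a logarithmic factor or more.

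We give a randomized algorithm that sends a single message of $O(t\log n+s)$ bits. It works for every file and every choice of edits. For any fixed $\epsilon>0$, both nodes run in time $\tO(n+k^{1+\epsilon})$, where $k=t+\lceil s/\log n\rceil$. In particular, $t\le n^{1-\Omega(1)}$ ordinary insertions, deletions, and substitutions can be corrected with the optimal $O(t\log n)$ bits in near-linear time.

The algorithm parses the files at a sequence of widely spaced scales. At each scale, the unknown parts of $X$ can be assembled from a few fragments of a small dictionary, which the decoder can identify. A linear sketch then conveys these parts at a cost proportional to the number of fragments, although the encoder never sees the dictionary. The same sketch handles copies and arbitrarily long deletions with order-optimal communication when the patch has length $n^{\Omega(1)}$.
\end{abstract}

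\begin{IEEEkeywords}
File synchronization, document exchange, block moves, burst edits, locally consistent parsing, linear sketches
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{S}{uppose} that Alice has a binary file $X$ of length $n$, and Bob has a version $Y$ that has been edited in places unknown to both. Alice (the encoder) must let Bob (the decoder) recover $X$. One would like to do this with few bits, few rounds, and little computation. One would also like to allow the edits that occur in real files, where a whole passage may be inserted, removed, or moved at once.

Venkataramanan, Swamy, and Ramchandran \cite{VSR} came within a constant factor of the optimal communication, with linear average complexity, for a random file with randomly placed single-bit insertions and deletions. Their algorithm uses many rounds, and their single-round variant sends considerably more. They asked how communication trades off against rounds, and for bounds that cover many bursts of different lengths.

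We show that, up to a constant factor, no such trade-off is needed. A single message suffices, in near-linear time, for worst-case files and for the following model of Cheng, Jin, Li, and Wu \cite{CJLWblock}.

\begin{defi}
A \emph{block edit} inserts a string, deletes a substring, or moves a substring to another position. The strings $X$ and $Y$ are \emph{$(t,s)$-close} if $Y$ can be obtained from $X$ by at most $t$ block edits that insert and delete at most $s$ bits in total.
\end{defi}

The relation is symmetric, and moved bits do not count towards $s$. A substitution, or a burst of substitutions, amounts to two block edits. Both nodes know $n$, $t$, and $s$. The files are fixed before the algorithm makes its random choices.

Logarithms are to base $2$. The notation $\tO(\cdot)$ hides a factor polylogarithmic in $n$. Hidden constants may depend on the parameters that a statement declares fixed, and $n$ is assumed large in terms of these.

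\subsection{Contributions of the paper}
The main result is Theorem~\ref{thm:main}. It gives a one-way algorithm for $(t,s)$-close files that sends
\[ O(t\log n+s) \]
bits, which is optimal up to a constant factor. With $k=t+\lceil s/\log n\rceil$, encoding and decoding take time $\tO(n+k^{1+\epsilon})$, and the failure probability is at most $(k+\log n)^{-c}$. Here $\epsilon>0$ and $c$ are arbitrary constants. To our knowledge, no polynomial-time one-way algorithm with this communication was known.

We also obtain the following.
\begin{enumerate}
\item \emph{Single-bit edits in near-linear time}: For $t\le n^{1-\gamma}$ insertions, deletions, and substitutions, with $\gamma>0$ fixed, the algorithm sends $O(t\log n)$ bits in time $\tO(n)$. This order of communication is optimal. Over this whole range it was previously achieved only in polynomial time.
\item \emph{Copies and long deletions}: Suppose that $X$ is a concatenation of $z\ge n^\gamma$ strings, each copied from $Y$ or of length at most $\lceil\log n\rceil$. Theorem~\ref{thm:copy} shows that $O(z\log n)$ bits suffice. This is the order of the patch that Alice could send if she had $Y$ in front of her.
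\end{enumerate}

\subsection{Related work}
Without limits on computation, the coloring argument of Orlitsky \cite{Orlitsky} gives a one-way message of $O(t\log n+s)$ bits. Efficient interactive protocols go back to rsync \cite{rsync} and to Cormode, Paterson, Sahinalp, and Vishkin \cite{CPSV}, who also considered block operations.

Among efficient one-way algorithms that allow moves, that of Irmak, Mihaylov, and Suel \cite{IMS} sends $O(t\log n\log(n/t))$ bits for $t$ moves and single-bit edits. Jowhari's algorithm \cite{Jowhari} sends $O(t\log^2n\log^*n)$ bits. For $(t,s)$-close files, write $b=t\log n+s$. The method of \cite{IMS} then uses $O(b\log(n/b))$ bits, and the deterministic algorithm of \cite{CJLWblock} uses $O(b\log^2(n/b))$ bits.

For single-bit edits without moves, Belazzougui and Zhang \cite{BZ} use $O(t(\log^2t+\log n))$ bits, in near-linear time when $t$ is at most a small power of $n$. Haeupler \cite{Haeupler} attains the optimal $O(t\log(n/t))$ bits in randomized polynomial time. His decoder relies on the order of the file being preserved. Deterministic algorithms with $O(t\log^2(n/t))$ bits appear in \cite{Haeupler,CJLW}. Recent work for fixed $t$ concerns the leading constant, either existentially \cite{EnGad} or with running time $n^{O(t)}$ \cite{NRBW,GSY}.

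Several of our tools are borrowed. The parse in Section~\ref{sec:main} is essentially the restricted block compression of Kociumaka, Navarro, and Olivares \cite{KNO}, a descendant of the locally consistent parsing of \cite{MSU}. We reprove the properties we need. Comparing files through the counts of their parse blocks is due to Cormode and Muthukrishnan \cite{CM}, and Jowhari \cite{Jowhari} used it for synchronization. In Section~\ref{sec:dict}, decoding many rows column by column with a predictor resembles \cite{GNS}, and staggering the rows resembles spatial coupling \cite{FZ}. Hashing into geometrically fewer buckets is familiar from sparse recovery \cite{GLPS}. The proof of Lemma~\ref{lem:phrases} follows paths as in the Garsia--Milne involution principle \cite{GM}.

Section~\ref{sec:limits} gives the lower bound. Section~\ref{sec:dict} describes the sketch on which both algorithms rest. The main algorithm is in Section~\ref{sec:main}, and the one for copies is in Section~\ref{sec:copy}. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:disc} lists what remains open.

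\section{Fundamental Limits}\label{sec:limits}
The following counting bound is standard (see also \cite{CJLWblock}).

\begin{prop}\label{prop:lb}
Let $N=\lfloor n/\lceil\log n\rceil\rfloor$, $1\le t\le N$, and $s\le n$. A one-way algorithm that succeeds with probability at least $1/2$ on every $(t,s)$-close pair needs messages of at least
\[ \max\{t\log(N/e),\,s\}-1 \]
bits, even with shared randomness.
\end{prop}
\begin{IEEEproof}
Suppose that some $Y$ is $(t,s)$-close to $Q$ strings of length $n$. For each value of the randomness, messages of $b$ bits recover at most $2^b$ of them. Hence $2^b\ge Q/2$.

Let $Y$ consist of $N$ distinct words of $\lceil\log n\rceil$ bits, padded to length $n$. Moving $t$ of the words to the front in a chosen order produces $N(N-1)\cdots(N-t+1)\ge(N/e)^t$ different strings. Alternatively, let $Y$ have length $n-s$. Appending $s$ bits produces $2^s$ different strings.
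\end{IEEEproof}

Thus $\Omega(\min\{n,t\log n+s\})$ bits are necessary for all $t\ge1$ and $s\ge0$.

\section{Synchronizing a Table Using a Dictionary}\label{sec:dict}
A \emph{table} $F$ assigns a row of $B$ bits to each address. The decoder is given a set $S$ of addresses outside which $F$ is zero, and a binary string $T$ called the \emph{dictionary}. The encoder knows neither. A \emph{phrase} is a substring of $T$. We say that $F$ has \emph{complexity at most $\kappa$} if the rows $F(a)$, $a\in S$, can be cut into at most $\kappa$ phrases in total.

We want a sketch of $F$ that is about as short as a list of the phrases. It must also be linear over $\mathbb F_2$, so that the decoder can subtract rows that it already knows.

Fix constants $c_0\ge1$ and $\eta>0$, and let $K$ be a large size parameter. We assume that addresses have at most $c_0\log K$ bits, that $B$ is a power of two, and that
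\begin{equation}\label{eq:range}
K^\eta\le B\le K,\qquad 1\le\kappa\le K^{c_0},\qquad |T|\le K^{c_0}.
\end{equation}
The construction below is for $\kappa\ge B^{11}$. For smaller $\kappa$ we use a plain hash and exhaustive search. Put
\[ \beta=\log B,\quad m=2B^{10},\quad \Lambda=m(\beta+c_0\log K+5), \]
and $h=\lceil c_1\log K\rceil$, where $c_1$ is a large constant.

\subsection{Predicting a Row}
The decoder reads a row from left to right and keeps a context $u$, which is initially empty. Let $\occ(u)$ be the number of occurrences of $u$ in $T$. The next bit $x$ is given the probability
\[ p_x=\Big(1-\frac2B\Big)\frac{\occ(ux)}{\occ(u0)+\occ(u1)}+\frac1B , \]
where $0/0$ is read as $1/2$. Once $x$ is known, the context becomes $ux$ if $\occ(ux)>0$, and is reset to $x$ otherwise.

The \emph{loss} $\lambda(x)$ is $\log(1/p_x)$, rounded up to a multiple of $1/B$. Hence
\begin{equation}\label{eq:kraft}
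0\le\lambda(x)\le\beta,\qquad 2^{-\lambda(0)}+2^{-\lambda(1)}\le1.
\end{equation}
We will see that a phrase incurs a total loss of $O(\log K)$.

\subsection{The Sketch}
The rows are decoded in parallel, one bit at a time. The loss could be concentrated at the same few positions in every row, so each row starts after a random delay. Each address $a$ receives the following random values.
\begin{itemize}
\item A \emph{group}, one of $G$. Here $G$ is the least power of two with $G\ge\kappa/B^{10}$.
\item A \emph{delay} $\delta(a)\in\{0,\ldots,B-1\}$. Bit $i$ of its row belongs to \emph{slot} $i+\delta(a)$.
\item For each \emph{pass} $\rho=0,\ldots,h-1$, a \emph{bucket}, one of $b_\rho$, and a \emph{check} $\chi_\rho(a)\in\{0,1\}^h$.
\end{itemize}
Here $b_0$ is the least power of two with $b_0\ge16\Lambda/(B\beta)$, and
\[ b_\rho=\max\{b_0/2^\rho,\ m/B^2\}. \]
All values are uniform. The group function is $d$-wise independent for a large even constant $d$, and each of the other functions is $m$-wise independent. Different functions are independent. They are realized by random polynomials over a field of size $2^{O(\log K)}$, whose coefficients form the seed.

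For every group, slot, pass $\rho$, and bucket, the sketch stores one $h$-bit value. It is the modulo-two sum of $\chi_\rho(a)$ over the addresses $a$ in that group and bucket whose row has a one in that slot.

The decoder treats each group separately and takes the slots in increasing order. On reaching a slot, it knows all earlier bits of the rows in $S$, so it can compute the loss of either value of each current bit. It then runs the passes in order, doing the following in each bucket.
\begin{enumerate}
\item List the assignments to the still unknown bits of the bucket whose total loss is at most $2\beta$.
\item If a listed assignment, together with the known bits, gives the stored value, accept it. Otherwise leave these bits for the next pass.
\end{enumerate}

\begin{thm}\label{thm:dict}
Under \eqref{eq:range}, there is a randomized linear sketch of $O(\kappa\log K)$ bits, including its seed, with the following properties.

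(a) For every $S$, $T$, and $F$ of complexity at most $\kappa$, the decoder recovers $F$ from $S$, $T$, and the sketch with probability at least $1-K^{-c_0}$.

(b) Let a table be given as a sum of $N$ unit vectors. If $\kappa\ge B^{11}$, sketching takes time $N+\kappa$ and decoding takes time $|T|+\kappa B^3$, up to factors polylogarithmic in $K$. Otherwise they take time $(N+1)(\kappa\log K)^{O(1)}$ and $2^{O(\kappa\log K)}$, respectively.
\end{thm}
See Section~\ref{sec:pfdict} for the proof.

\section{Synchronizing from Block Edits}\label{sec:main}
If $t\log n+s\ge n$, the encoder sends $X$. Assume otherwise, so that $|Y|\le2n$. Fix $c\ge1$ and $\epsilon>0$, and put
\begin{align*}
k&=t+\lceil s/\log n\rceil, & K&=k+\lceil\log n\rceil,\\
w&=\lceil(c+14)\log K\rceil, & \eta&=\min\{\epsilon,1\}/50 .
\end{align*}

The algorithms of \cite{IMS,Jowhari} visit a logarithmic number of scales and spend at least $\log n$ bits per edit at each. We visit only $O(\log n/\log K)$ scales and spend $O(\log K)$ bits per edit at each. This requires the decoder to confine its attention, at every scale, to $K^{O(1)}$ fragments of the files.

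\subsection{Parsing the Files}
A parse cuts a string into \emph{tokens}, each with a \emph{name} that determines its content. At level $0$ the tokens are the single bits, named $0$ and $1$. Step $j\ge1$ produces level $j$ from level $j-1$. Let $\ell_0=1$ and $\ell_j=(4/3)^{\lceil j/2\rceil-1}$. A token is \emph{short} in step $j$ if its length is at most $\ell_j$.
\begin{itemize}
\item If $j$ is odd, each maximal run of $e\ge2$ adjacent short tokens with the same name $u$ is merged into one token, named $(j,u,e)$.
\item If $j$ is even, each name receives a fresh random rank. A token is a \emph{valley} if it has two neighbors, all three are short, and its rank is smaller than both of theirs. The boundary between two adjacent short tokens is erased unless the left one is a valley. A token merged from tokens named $u_1,\ldots,u_b$, with $b\ge2$, is named $(j,u_1,\ldots,u_b)$.
\end{itemize}
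Unmerged tokens keep their names. The two nodes use the same ranks.

\begin{lem}\label{lem:parse}
The following hold for every choice of ranks.

(a) For even $j$, an interval of $q$ bits meets at most $5+6q/\ell_j$ tokens of level $j$.

(b) There is an even $J=O(\log n)$, with $\ell_J\ge2n$, such that every nonempty string of length at most $2n$ is a single token from level $J$ on.

(c) Suppose that a string of length $q$ occurs in both $X$ and $Y$. Let $\alpha_j=2(\ell_1+\cdots+\ell_j)\le16\ell_j$. At offsets in $[\alpha_j,q-\alpha_j]$, the two occurrences have the same level-$j$ boundaries, and the tokens between these boundaries have the same names.
\end{lem}
The proof is in the Appendix.

A name is stored as an $O(\log n)$-bit identifier. It consists of the step number and a polynomial hash of the constituent identifiers (and of $e$, for a run), with a fresh hash in each step. The ranks in an even step are $O(\log n)$-bit values of a $w$-wise independent function of the identifiers. Each name $v$ also has a \emph{signature} $\sigma(v)\in\{0,1\}^w$, given by a further, pairwise independent function. These functions take $O(\log^3n)$ random bits in all. They are the only shared randomness.

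\subsection{Stages, Words, and Elements}
Let $D$ be the least power of $4/3$ with $D\ge K^\eta$. We keep only certain even levels $j_0<j_1<\cdots$, called \emph{stages}, and write $L_r=\ell_{j_r}$. Let $j_0=0$, let $j_1$ be the first even level with $L_1\ge w$, and let $L_{r+1}=DL_r$ for $r\ge1$. For large $n$ we also have $L_1\le D=DL_0$. The last stage $R$ is the first one with $j_R\ge J$, so $R=O(\log n/\log K)$.

For $r\ge1$, a stage-$r$ token consists of stage-$(r-1)$ tokens, which we call its \emph{cells}. Its name $v$ determines the sequence of names of its cells. If $v=(j,u,e)$ for an odd $j>j_{r-1}$, this sequence consists of $e$ copies of the sequence for $u$. We then call one copy the \emph{word} of $v$, and $e$ its \emph{exponent}. In all other cases the word is the whole sequence and the exponent is $1$.

Let $W=\lceil30wD\rceil$, and let $B$ be the least power of two exceeding $Ww$. Then $K^\eta\le B\le K^{2\eta}$. A word is \emph{encoded} by listing its bits if $r=1$, and the signatures of its cells if $r\ge2$. The \emph{row} of $v$ is its encoded word, followed by a one and padded with zeros to $B$ bits. If the word has more than $W$ cells, the row is zero.

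To turn multisets into sets, we number the occurrences of each name. If $v$ occurs $\mu$ times at stage $r$ of a file, the pairs $(v,1),\ldots,(v,\mu)$ are stage-$r$ \emph{elements} of that file. The \emph{address} of $(v,i)$ is $(\sigma(v),\,i\bmod 2^w)$. Let $P_r$ be the set of stage-$r$ elements of $X$ that are not elements of $Y$. Let $M_r$ be the set of those of $Y$ that are not elements of $X$. We will bound the size of both sets by
\[ \kappa_r=\lceil1000(k+s/L_r)\rceil . \]

\subsection{The Algorithm}
Besides Theorem~\ref{thm:dict}, we use BCH syndromes.

\begin{fact}[\cite{DORS}, with the fast arithmetic of \cite{GG}]\label{fact:bch}
For a set $A$ of nonzero elements of $\mathbb F_{2^u}$, the power sums $\sum_{a\in A}a^i$, $1\le i\le2q$, are additive under symmetric difference. They can be computed in time near-linear in $|A|+q$ and polynomial in $u$. If $|A|\le q$, they determine $A$, which can be found in expected time near-linear in $q$ and polynomial in $u$.
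\end{fact}

\emph{Encoder}: The message has three parts.
\begin{enumerate}
\item For each $r\ge1$, each stage-$r$ element of $X$, and each base-$2^w$ digit of its exponent, form the tuple
\[ (r,\ \text{address},\ \text{position of digit},\ \text{digit}). \]
View the tuples as nonzero elements of $\mathbb F_{2^{O(w)}}$, and send their power sums with $q=4\sum_{r=1}^R\kappa_r$.
\item For each $r\ge1$, form the table whose row at address $a$ is the modulo-two sum of the rows of all stage-$r$ elements of $X$ with address $a$. Send its sketch from Theorem~\ref{thm:dict}, with $c_0=2c+30$ and complexity bound $\kappa_r^*=C\kappa_{\max\{r-1,1\}}$. Here $C$ is a large constant.
\item Send an independent $O(\log n)$-bit polynomial hash of $X$, with its seed.
\end{enumerate}

\emph{Decoder}:
\begin{enumerate}
\item Subtract the power sums of $Y$ and apply Fact~\ref{fact:bch}. This gives the addresses and exponents of the elements of $P_r\cup M_r$ for every $r$. If there are none at stage $R$, take $Y$ as the result and go to step 4.
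\item For $r=R,R-1,\ldots,1$, do the following.
\begin{enumerate}
\item The \emph{candidates} are the names in the words of $M_{r+1}$. For $r=R$, the only candidate is the name of the whole of $Y$. Assign a recovered address $(\sigma,i)$ to $M_r$, with name $v$, if $\sigma=\sigma(v)$ for a candidate $v$ and $i$ is congruent modulo $2^w$ to one of $\mu-\kappa_r+1,\ldots,\mu$. Here $\mu$ is the number of occurrences of $v$ at stage $r$ of $Y$. Assign all other addresses to $P_r$.
\item For each element of $M_r$, repeat its word cyclically to a length of $2W$ cells and encode the result. Let $T_r$ be the concatenation of these strings, of $0^B$, and of all binary strings of length $\lfloor\log D\rfloor$.
\item To the received sketch, add the sketch of the table of $Y$ and that of the rows of $M_r$. Decode with the addresses of $P_r$ and the dictionary $T_r$. This gives the encoded words of $P_r$.
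\end{enumerate}
\item For $r=1,\ldots,R$, compute the contents of the elements of $P_r$ from their words and exponents. For $r\ge2$, look up each signature among the elements of $P_{r-1}$ and the names in the words of $M_r$. The result is the content of the single element of $P_R$.
\item Output the result if it matches the hash of $X$. Declare failure if it does not, or if an earlier step cannot be carried out within its size bounds.
\end{enumerate}

\begin{thm}\label{thm:main}
Fix $c\ge1$ and $\epsilon>0$. Let $t\ge1$, $s\ge0$, and $k=t+\lceil s/\log n\rceil$. For every $X\in\{0,1\}^n$ and every $Y$ that is $(t,s)$-close to it, the algorithm has the following properties.

(a) It sends one message of $O(t\log n+s)$ bits and uses $O(\log^3n)$ shared random bits.

(b) The decoder outputs $X$ with probability at least $1-(k+\log n)^{-c}$. It outputs a wrong string with probability at most $n^{-c}$.

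(c) Both nodes run in expected time $\tO(n+k^{1+\epsilon})$.
\end{thm}
See Section~\ref{sec:pfmain} for the proof.

\emph{Remarks}:
\begin{enumerate}
\item By Proposition~\ref{prop:lb}, the communication is optimal up to a constant factor for all $t$ and $s$.
\item A pattern of $t$ single-bit edits makes the files $(2t,2t)$-close. For $t\le n^{1-\gamma}$, taking $\epsilon=\gamma$ gives $O(t\log n)$ bits and time $\tO(n)$.
\item Without shared randomness, the encoder can send the $O(\log^3n)$ random bits. This leaves the order of the communication unchanged once $t\log n+s\ge\log^3n$.
\end{enumerate}

\section{Synchronizing from Copies and Long Deletions}\label{sec:copy}
In Theorem~\ref{thm:main}, a passage of $Y$ that is absent from $X$ is charged by its length, and so is an extra copy of a passage. A patch written with $Y$ at hand would spend only $O(\log n)$ bits on either. Say that $X$ has a \emph{$z$-patch} from $Y$ if it is a concatenation of at most $z$ \emph{parts}, each of which is a substring of $Y$ or has length at most $\lceil\log n\rceil$.

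When $z$ is polynomial in $n$, a constant number of stages is enough and no parsing is needed. In this section let $\eta=\gamma\min\{\epsilon,1\}/50$, $D=\lceil n^\eta\rceil$, and $L_r=\lceil\log n\rceil D^r$. Let $R$ be the least index with $L_R\ge n$. At stage $r$, cut $X$ into blocks of length $L_r$, the last possibly shorter. Each block has a \emph{label} of $w=O(\log n)$ bits. It is the padded block itself if $r=0$, and a Karp--Rabin fingerprint \cite{KR} otherwise. Let $B$ be the least power of two with $B\ge Dw$.

\begin{enumerate}
\item For each $r\ge1$, the encoder forms a table with one row for each stage-$r$ block. The row lists the labels of the sub-blocks and is padded with zeros. The encoder sends the fingerprint seed and the sketches of these tables, with $K=n$ and $\kappa=Cz$ for a large constant $C$.
\item The decoder calls a block \emph{open} until it knows its content. The top block starts open. For $r=R,\ldots,1$, it subtracts the rows of the known blocks and decodes those of the open ones. For each residue modulo $L_{r-1}$, its dictionary lists in order the labels of the length-$L_{r-1}$ substrings of $Y$ that start at that residue. It also contains $0^B$ and all strings of length $\lfloor\log D\rfloor$.
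\item A sub-block becomes known if its parent is known, if it belongs to stage $0$, or if it has full length and its label matches that of a substring of $Y$ of the same length.
\end{enumerate}

\begin{thm}\label{thm:copy}
Fix $c\ge1$, $\epsilon>0$, and $\gamma\in(0,1)$. Suppose that $|Y|\le2n$ and that $X\in\{0,1\}^n$ has a $z$-patch from $Y$, where $n^\gamma\le z\le n$. The algorithm above sends one message of $O(z\log n)$ bits and needs no shared randomness. It runs in time $\tO(n+z^{1+\epsilon})$ and recovers $X$ with probability at least $1-n^{-c}$.
\end{thm}
See Section~\ref{sec:pfcopy} for the proof. For $z\le n/\log n$ the order of the communication is optimal, since the short parts alone can carry $\Omega(z\log n)$ arbitrary bits.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:dict}}\label{sec:pfdict}
Suppose first that $\kappa<B^{11}$. View the table as a polynomial with binary coefficients and degree $K^{O(1)}$. The sketch is its value at a random point of $\mathbb F_{2^u}$, where $u=\lceil c_1\kappa\log K\rceil$. Given $S$ and $T$, there are at most $(|T|+1)^{2\kappa}$ tables of complexity at most $\kappa$. Each wrong one matches the sketch with probability $K^{O(1)}2^{-u}$. Trying them all proves the theorem in this case. From now on let $\kappa\ge B^{11}$.

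\emph{Size}: Since $\beta\ge\eta\log K$, we have $b_0=O(m/B)$. Therefore
\[ \sum_\rho b_\rho\le2b_0+hm/B^2=O(m/B). \]
There are fewer than $2B$ slots, so a group takes $O(mh)$ bits and all groups take $O(\kappa\log K)$ bits. The seed has $O(m\log^2K)$ bits, which is also $O(\kappa\log K)$.

\emph{Loss of a row}: Suppose that a row can be cut into $z$ phrases. Cut it instead just before each bit at which the context is reset, and call the parts segments. A segment together with the next bit is not a substring of $T$. Hence no phrase contains the first bits of two segments, and there are at most $z$ segments.

The first bit of a segment has loss at most $\beta$. A later bit $x$, with context $u$, has
\[ p_x\ge(1-2/B)\occ(ux)/\occ(u). \]
Over a segment, these ratios of counts telescope to at least $1/|T|$. Over the whole row, the factors $1-2/B$ add at most $4$ to the loss, and rounding adds at most $1$. The loss of the row is therefore at most
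\begin{equation}\label{eq:rowloss}
z(\beta+c_0\log K+5).
\end{equation}

\emph{Groups}: We use the following bound of Bellare and Rompel \cite{BR}. If $Z$ is a sum of $d$-wise independent variables in $[0,1]$, with mean $\mu$ and with $d\ge4$ even, then
\[ P(|Z-\mu|\ge A)\le8\big((d\mu+d^2)/A^2\big)^{d/2}. \]
Fix a cutting of the rows into at most $\kappa$ phrases. Let $Z$ be the number of phrases in a given group, divided by $B$. A row has at most $B$ phrases, and $\mu\le B^9$. Take $A=B^9$ and a large constant $d$. Then, except with probability $K^{-c_0-1}$, every group has at most $m$ phrases.

Condition on such a grouping. Each group contains at most $m$ addresses of $S$, so their delays, buckets, and checks are fully independent. By \eqref{eq:rowloss}, its total loss is at most $\Lambda$.

\emph{Slots}: The \emph{load} of a set of bits is the sum of the losses of their true values, given the true earlier bits of their rows. Fix a group and a slot. The load of the slot is a sum of at most $m$ independent variables in $[0,\beta]$, with mean at most $\Lambda/B$. Since $\Lambda\ge m\beta$, Hoeffding's inequality shows that it exceeds $2\Lambda/B$ with probability at most $\exp(-2m/B^2)$. Condition on delays for which it does not.

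\emph{Passes}: Consider the ideal process in which a bucket is resolved exactly when its unresolved bits have load at most $2\beta$. This process does not depend on the checks. Let $\Lambda_\rho$ be the load that is unresolved before pass $\rho$. We claim that, with high probability,
\begin{equation}\label{eq:inv}
\Lambda_\rho\le b_\rho\beta/8\quad\text{for all }\rho .
\end{equation}
This holds for $\rho=0$ by the choice of $b_0$. Suppose that it holds for $\rho$, and condition on the earlier passes. A bit stays unresolved only if the other unresolved bits of its bucket have load above $\beta$. By Markov's inequality this has probability at most $1/8$. Thus $\mathbb E\Lambda_{\rho+1}\le b_\rho\beta/64$.

Now $\Lambda_{\rho+1}$ is the sum over the buckets of $\phi(\text{load})$, where $\phi(x)=x\mathbf 1\{x>2\beta\}$. Moving one bit to another bucket lowers one term and raises another, each by at most $3\beta$. McDiarmid's inequality \cite{McD} gives
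\[ P\Big(\Lambda_{\rho+1}>\frac{b_\rho\beta}{16}\Big)\le e^{-b_\rho^2/(2048m)}\le e^{-m/(2048B^4)}. \]
As $b_{\rho+1}\ge b_\rho/2$, this proves \eqref{eq:inv}. The probability that \eqref{eq:inv} holds and a given bit survives all passes is at most $8^{-h}$.

\emph{Checks}: By \eqref{eq:kraft}, at most $2^{2\beta}=B^2$ assignments to a given set of bits have total loss at most $2\beta$. A wrong assignment matches the stored value only if a nonempty sum of independent checks vanishes, which has probability $2^{-h}$. The lists of the ideal process are independent of the checks. If no wrong assignment on these lists matches, the decoder follows the ideal process exactly.

The numbers of groups, slots, bits, buckets, and listed assignments are bounded by a fixed power of $K$ that does not depend on $c_1$. For large $c_1$, a union bound proves (a).

\emph{Time}: Fast multipoint evaluation \cite{GG} computes the random functions at $N$ addresses in time near-linear in $N+m$. Each one in the table then updates $h$ buckets.

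For decoding, a suffix tree of $T$ with leaf counts gives each prediction in polylogarithmic time. The list of a bucket is built one bit at a time, discarding partial assignments of loss above $2\beta$. At most $B^2$ partial assignments are kept at any moment. There are at most $\kappa B$ bits, and each takes part in at most $h$ passes. This proves (b). \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}
With sufficiently long identifiers and ranks, the following holds except with probability $n^{-c-2}$: distinct names in the two parses have distinct identifiers, and distinct ranks in every even step. This follows by a union bound in each step, whose randomness is independent of the earlier steps. We count the exception as a failure.

Each block edit separates at most three pairs of adjacent bits. Cut $X$ wherever two of its adjacent bits are ever separated. Each of the at most $3t+1$ resulting substrings is either deleted entirely or appears unbroken in $Y$. Call the latter \emph{pieces}. Each file consists of the pieces, in some order, and at most $s$ other bits.

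A level-$j$ token of $X$ or $Y$ is \emph{intact} if it lies in a piece, with both its boundaries at distance at least $\alpha_j$ from the ends of that piece. Otherwise it is \emph{damaged}. By Lemma~\ref{lem:parse}(c), each intact token has a \emph{partner} with the same name at the same place in the other copy of its piece. Since $\alpha_j$ increases with $j$, the cells of an intact token are intact, and their partners are the cells of its partner. For the same reason, a damaged token stays damaged for as long as it remains unmerged.

\begin{lem}\label{lem:damage}
(a) Each file has at most $\kappa_r$ damaged tokens at stage $r$. The elements of $P_r$ (respectively $M_r$) can be mapped injectively, preserving names, to damaged tokens of $X$ (respectively $Y$).

(b) Except with probability $K^{-c-2}$, the word of every damaged token, at every stage, has at most $W$ cells.

(c) The exponents of the elements of $P_r\cup M_r$, over all $r\ge1$, have at most $4\sum_{r=1}^R\kappa_r$ digits in base $2^w$.
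\end{lem}
\begin{IEEEproof}
(a) In either file, let $Z_r$ consist of the bits outside the pieces and the first and last $\lceil\alpha_{j_r}\rceil$ bits of each piece. This set does not depend on the ranks. It is a union of at most $3t+2$ intervals, of total length at most $s+34L_r(3t+1)$. Every damaged stage-$r$ token meets $Z_r$. By Lemma~\ref{lem:parse}(a), there are at most
\[ 5(3t+2)+204(3t+1)+6s/L_r\le\kappa_r \]
such tokens. The second claim holds because intact tokens contribute equally to the number of occurrences of each name in the two files.

(b) Consider a damaged stage-$r$ token. If it was created at or before step $j_{r-1}$, it has one cell. If it was created in a later odd step, its word covers at most $L_r$ bits. If it was created in a later even step from fewer than $4w$ tokens, it has at most $4wL_r$ bits. In all these cases, Lemma~\ref{lem:parse}(a) bounds its word by $5+24wD\le W$ cells.

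It remains to exclude a damaged token created from at least $4w$ tokens in an even step $j\in(j_{r-1},j_r]$. Condition on level $j-1$. One of the merged tokens meets $Z_r$. By the count in (a), applied at stage $r-1$, there are at most $\kappa_rD$ choices for it. It is the first or the last of $2w$ consecutive merged tokens.

After an odd step, adjacent short tokens have different names, and hence different ranks. No interior token of a merge is a valley, so the ranks within a merge first rise and then fall. Among our $2w$ tokens, therefore, the first $w$ have strictly increasing ranks or the last $w$ have strictly decreasing ranks. For $w$ specified tokens, such an event is impossible if a name repeats, and otherwise has probability at most $1/w!$. The probability for one step and one file is thus at most $4\kappa_rD/w!$. There are $O(\log n)$ steps and $\kappa_r\le K^3$, while $w!$ exceeds every fixed power of $K$.

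(c) By (a), the one-digit exponents contribute at most $2\sum_r\kappa_r$ digits. Consider a damaged stage-$r$ token whose exponent $e$ has $d\ge2$ digits. Since $2^w\ge20D^2$, we have $e\ge20D^d$. The token has at least $e$ cells. By Lemma~\ref{lem:parse}(a), its length is at least
\[ (e-5)L_{r-1}/6>D^dL_{r-1}\ge L_{r+d-1}. \]
Hence $r+d-1<R$, and the token is not short in any step up to $j_{r+d-1}$. It is therefore a damaged token at each of the $d$ stages $r,\ldots,r+d-1$. Charge one digit to each of these appearances. A token has exponent above $1$ at no more than one stage, so no appearance is charged twice. There are at most $2\sum_r\kappa_r$ appearances.
\end{IEEEproof}

The next lemma is the main structural step. The damaged tokens of $X$ are easily seen to be made of a few fragments of the damaged tokens of $Y$. The decoder, however, learns only $M_r$. A damaged token of $Y$ is hidden from it if the edits happen to create a token of the same name elsewhere in $X$. We show that the hidden tokens are not needed.

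\begin{lem}\label{lem:phrases}
Let $r\ge1$. The cell sequences of the elements of $P_r$ can be cut into at most $3\kappa_r$ fragments in total, with the following property. Each fragment either occurs in the cell sequence of an element of $M_r$ or is designated \emph{literal}, and the literal fragments have no more cells in total than $X$ has damaged cells.
\end{lem}
\begin{IEEEproof}
Let $\mc D_X$ and $\mc D_Y$ be the sets of damaged stage-$r$ tokens of the two files. The intact cells of a piece are consecutive. So the damaged cells of $X$, all of which lie in tokens of $\mc D_X$, form at most $3t+2$ maximal runs. Make a separate copy of each run, and call it a \emph{spare}.

Define a map $f$ on the cells of $\mc D_X$. It sends an intact cell to its partner, and a damaged cell to its copy in a spare. The partner lies in a token of $\mc D_Y$, since otherwise the cell itself would lie in an intact token. The map $f$ is injective and preserves names.

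For a cell $x$ that is not last in its token or spare, let $x^+$ be the next cell. Call such a cell of $\mc D_X$ a \emph{break} unless $f(x)^+$ exists and equals $f(x^+)$. A break is the last cell of a run of damaged cells, or the last intact cell of a piece, or a cell whose partner ends a token of $\mc D_Y$. The number of breaks is thus at most $(3t+2)+(3t+1)+\kappa_r\le2\kappa_r$.

Pair as many tokens of $\mc D_X$ as possible with tokens of $\mc D_Y$ of the same name. The unpaired tokens have exactly the names of $P_r$ and of $M_r$, with multiplicity. Let $g$ send each cell of a paired token of $\mc D_Y$ to the corresponding cell of its mate in $\mc D_X$.

Start from a cell $x$ of an unpaired token of $\mc D_X$ and apply $f$. As long as the result lies in a paired token of $\mc D_Y$, apply $g$ and then $f$ again. Both maps are injective, and no starting cell is in the image of $g$. Hence the resulting path never repeats a cell, and paths from different starting cells are disjoint. The path ends at a cell $\pi(x)$ with the same name as $x$, which lies in a spare or in an unpaired token of $\mc D_Y$.

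Cut after $x$ whenever its path contains a break. Since the paths are disjoint, this makes at most $2\kappa_r$ cuts and so at most $3\kappa_r$ fragments. Suppose that $x^+$ exists and the path of $x$ has no break. Each application of $f$ or $g$ along this path then takes the successor of the current cell to the successor of its image. It follows that $\pi(x^+)=\pi(x)^+$.

So $\pi$ maps each fragment to consecutive cells of a single unpaired token of $\mc D_Y$ or of a single spare. Designate the fragments of the second kind literal. The bound on their total length holds because $\pi$ is injective.
\end{IEEEproof}

We now prove the three parts of the theorem.

\emph{(a) (Communication)}: Since $Rw=O(\log n)$ and $L_r\ge wD^{r-1}$,
\[ w\sum_{r=1}^R\kappa_r=O\Big(kRw+s\sum_{r=1}^R\frac w{L_r}\Big)=O(k\log n+s). \]
The power sums and the sketches have length $O(w\sum_{r=1}^R\kappa_r)$. Finally, $k\log n\le(t+1)\log n+s$.

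\emph{(b) (Correctness)}: Assume the event of Lemma~\ref{lem:damage}(b). Consider the name of $Y$, the names in all sets $P_r\cup M_r$, and the names in their words. There are at most $K^6$ of them, and they do not depend on $\sigma$. Except with probability $K^{12}2^{-w}\le K^{-c-2}$, their signatures are distinct. Assume this as well.

Let a name $v$ occur $\mu$ times at stage $r$ of $Y$. Its elements in $M_r$ have numbers in $(\mu-\kappa_r,\mu]$, and its elements in $P_r$ have numbers in $(\mu,\mu+\kappa_r]$. As $2\kappa_r<2^w$, the elements of $P_r\cup M_r$ have distinct addresses. Common elements cancel in the power sums. By Lemma~\ref{lem:damage}(c) and Fact~\ref{fact:bch}, step 1 of the decoder is correct. If $P_R\cup M_R$ is empty, the two files have the same name and are equal.

The number of occurrences of a name at stage $r-1$ of $X$, minus that in $Y$, equals its number of occurrences among the cells of $P_r$, minus that among the cells of $M_r$. For $r\ge2$ this has two consequences.
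\begin{itemize}
\item[(i)] Every name in $M_{r-1}$ occurs in a word of $M_r$.
\item[(ii)] Every name in a word of $P_r$ occurs in a word of $M_r$ or is a name in $P_{r-1}$.
\end{itemize}
By (i), the distinctness of signatures, and the ranges of element numbers above, step 2a identifies $M_r$ and the addresses of $P_r$ at every stage.

By linearity, step 2c forms the sketch of the table that holds the rows of $P_r$ at their addresses and is zero elsewhere. We bound its complexity with respect to $T_r$. A word is a prefix of the cell sequence, so Lemma~\ref{lem:phrases} cuts the words of $P_r$ into at most $3\kappa_r$ fragments, each of at most $W$ cells. A non-literal fragment occurs in a power of a word of $M_r$. That word has at most $W$ cells, so the fragment occurs in its cyclic repetition to $2W$ cells. Its encoding is thus a single phrase.

Any string of $q$ bits can be cut into $\lceil q/\lfloor\log D\rfloor\rceil$ phrases. For $r\ge2$, the literal fragments have at most $\kappa_{r-1}$ cells of $w=O(\log D)$ bits each, and need $O(\kappa_{r-1})$ phrases. For $r=1$, they have at most $s$ bits, and need $3\kappa_1+O(s/w)=O(\kappa_1)$ phrases. The final one and the padding add two phrases per row. Since $\kappa_r\le\kappa_{r-1}$, the complexity is at most $\kappa_r^*$ when $C$ is large.

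The table, its addresses, and $T_r$ are determined by the files and the shared randomness, so they are independent of the seed of the sketch. Also $|T_r|=O(\kappa_rB)$, so \eqref{eq:range} holds. By Theorem~\ref{thm:dict}, step 2c succeeds at all stages except with probability $RK^{-c_0}$. By (ii) and induction on $r$, step 3 then finds the content of every element of $P_r$. The element of $P_R$ has content $X$.

The failure probabilities sum to less than $K^{-c}$. The final hash is independent of the result, so a wrong result passes it with probability at most $n^{-c}$.

\emph{(c) (Running time)}: Parsing takes $O(\log n)$ steps of time $\tO(n)$ each. At each stage, the words of all the tokens of a file have $O(n)$ cells in total. Each table is therefore a sum of $\tO(n)$ unit vectors, and all sketches and power sums take time $\tO(n+k)$. The same bound holds for step 1 of the decoder. It also holds for step 3, since the elements of $P_r$ correspond to disjoint substrings of $X$.

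If $\kappa_r^*\ge B^{11}$, the remaining work at stage $r$ takes time
\[ \tO(\kappa_r^*B^3)=\tO(kK^{6\eta})=\tO(k^{1+\epsilon}). \]
Otherwise $k\le\kappa_r^*<K^{22\eta}\le\sqrt K$, which forces $K\le2\log n$. The exhaustive search then takes time
\[ 2^{O(\sqrt{\log n}\,\log\log n)}=n^{o(1)}. \]
This completes the proof. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:copy}}\label{sec:pfcopy}
Choose $w$ so that, except with probability $n^{-c-1}$, different substrings of $X$ or $Y$ of equal length have different fingerprints. Call a block \emph{regular} if it has full length and lies inside one part of the patch that is a substring of $Y$. Any other block of full length contains the first or last bit of a part. Hence at most $2z+1$ blocks at each stage are not regular.

Suppose that the stages above $r$ were decoded correctly. Below the top stage every regular block is then known, so at most $2z+1$ stage-$r$ blocks are open. Their regular sub-blocks form $O(z)$ runs, each inside one open block and one part. The labels of such a run form one phrase. The label of any other sub-block needs $\lceil w/\lfloor\log D\rfloor\rceil=O(1)$ phrases, and the padding of a row needs one. So the complexity is at most $Cz$.

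The dictionary has length $O(n\log n)$. We have $n^\eta\le B\le n^{2\eta}$, so $B^{11}\le n^\gamma\le\kappa$ and $B^3\le z^\epsilon$. Apply Theorem~\ref{thm:dict} with $c_0=c+2$. Each of the $R=O(1)$ stages uses $O(z\log n)$ bits and time $\tO(n+z^{1+\epsilon})$, and fails with probability at most $n^{-c-2}$. The stage-$0$ blocks spell $X$. \hfill$\blacksquare$

\section{Discussion}\label{sec:disc}
For block edits, neither interaction nor unbounded computation can reduce the communication by more than a constant factor. Several questions remain.

Our constants are large and have not been optimized, and we have not implemented the algorithm. It is also randomized. We do not obtain a deterministic algorithm of the same order, and the results say nothing about the leading constant for zero-error synchronization studied in \cite{EnGad,NRBW,GSY}.

For $t=n^{1-o(1)}$ single-bit edits without moves, the optimal communication is $\Theta(t\log(n/t))$. This is smaller than our bound, and we do not attain it in near-linear time.

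Finally, Theorem~\ref{thm:copy} needs $z\ge n^\gamma$. The main algorithm copes with few edits because moves conserve material, so everything that the decoder must reuse lies in the small sets $M_r$. Long deletions destroy this property. We do not know whether $O(z\log n)$ bits suffice for an efficient one-way algorithm when $z=n^{o(1)}$.

\appendix[Proof of Lemma \ref{lem:parse}]
(a) Fix a closed interval of length $q$, and let $N_i$ be the number of level-$2i$ boundaries in it. Put $\theta_i=(4/3)^{i-1}$. We show that $N_i\le4+6q/\theta_i$. This holds for $i=0$, since $N_0\le q+1$.

Just before step $2i$, the interval contains $N\le N_{i-1}$ boundaries. Each of them, other than the first and the last, lies between two tokens inside the interval. It survives only if one of these two is not short, or if the left one is a valley. At most $2q/\theta_i$ boundaries survive for the first reason. Two adjacent tokens cannot both be valleys, so at most $N/2$ survive for the second. Hence
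\[ N_i\le2+\frac{2q}{\theta_i}+\frac12\Big(4+\frac{8q}{\theta_i}\Big)=4+\frac{6q}{\theta_i}. \]
The interval meets at most $N_i+1$ tokens, and $\theta_i=\ell_{2i}$ for $i\ge1$. The claim at level $0$ is immediate.

(b) At the first even level $j$ with $\ell_j\ge2n$, the bound above leaves at most ten boundaries, including the two ends. So there are at most nine tokens, and from then on all tokens are short. Each further pair of steps turns $N$ tokens into at most $\lceil N/2\rceil$. Thus $J=j+8$ suffices.

(c) The bound on $\alpha_j$ follows by summing a geometric series. We use induction on $j$, the case $j=0$ being trivial. Let $p\in[\alpha_j,q-\alpha_j]$ be a level-$(j-1)$ boundary. Whether step $j$ erases it is determined by the level-$(j-1)$ boundaries in $[p-2\ell_j,p+\ell_j]$ and the names of the tokens between them. Indeed, this information shows whether the two tokens next to $p$ are short and, if so, whether the token before them is short. It also gives the names of those that are.

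This range lies in $[\alpha_{j-1},q-\alpha_{j-1}]$, so the decision is the same in both files. A level-$j$ token between two surviving boundaries is formed in both files from the same sequence of level-$(j-1)$ names. It therefore has the same name. \hfill$\blacksquare$

\end{document}
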